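\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\allowdisplaybreaks
\title{Stability of large-amplitude viscous shocks under non-periodic, non-decaying perturbations for the 1-d isentropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

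\begin{document}
\maketitle

\begin{abstract}
We consider a viscous shock of arbitrary strength for the isentropic Navier--Stokes equations, and small perturbations which are bounded but need neither decay nor be periodic. We show that the shock is asymptotically stable in $L^\infty$ as soon as the averages of the perturbation over intervals of length $L$ are small and decay like $(\log L)^{-36}$. If they decay like $L^{\theta-1}$, with any $0<\theta<1$, the rate of convergence is $t^{-(1-\theta)/(2-\theta)}$, and this is optimal. With no condition on the averages, a perturbation of size $\eta$ stays of size $\eta$ up to time $\exp(c\eta^{-1/36})$. We also compute the position of the shock to leading order, and deduce an invariance principle for weak random perturbations. The proof joins two oscillating outer fields across the shock layer along a shift curve, and controls the outer fields by comparing their anti-derivatives, scale by scale, with solutions of a Hamilton--Jacobi equation.
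\end{abstract}

\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, a viscous isentropic gas in one space dimension obeys
\begin{equation}\label{NS}
\begin{cases}
\p_t v-\p_x u=0,\\
\p_t u+\p_x p(v)=\p_x\big(\nu(v)\p_x u\big),
\end{cases}\qquad x\in\R,\ t>0.
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and $\nu(v)=\mu(v)/v$. The pressure $p$ and the viscosity $\mu$ are smooth, with $p'<0<p''$ and $\mu>0$. We write $\sigma$ for a primitive of $\nu$.

Fix two states $S_l=(v_l,u_l)$ and $S_r=(v_r,u_r)$ joined by a 2-shock of any strength:
\[
v_l<v_r,\qquad u_r-u_l=-s(v_r-v_l),\qquad s=\sqrt{-\frac{p(v_r)-p(v_l)}{v_r-v_l}}.
\]
The sound speeds $c_{l,r}=\sqrt{-p'(v_{l,r})}$ satisfy $c_r<s<c_l$. A viscous shock is a traveling wave $S(x-st)$, $S=(V,U)$, with these end states. It solves
\begin{equation}\label{ode}
U-u_l=-s(V-v_l),\qquad s\,\sigma(V)'=p(v_l)-p(V)-s^2(V-v_l).
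\end{equation}

\begin{Lem}[see \cite{HH}]
The profile $S$ exists and is unique up to translation. It satisfies $V'>0$, and it converges to $S_l$ and $S_r$ exponentially fast, together with all its derivatives.
\end{Lem}

We study \eqref{NS} with the data
\begin{equation}\label{ic}
(v,u)(x,0)=S(x)+Z_0(x),\qquad Z_0=(\phi_0,\psi_0)\in W^{12,\infty}(\R).
\end{equation}
The behavior of $Z_0$ at infinity enters only through the largest mass that an interval can carry,
\begin{equation}\label{omega}
\omega(L):=\sup_{|J|\le L}\Big|\int_J Z_0\,dx\Big|\le L\norm{Z_0}_{L^\infty}.
\end{equation}

For perturbations that decay at infinity the theory is well developed. After the scalar result of Il'in--Ole\u{\i}nik \cite{IO}, weak shocks of systems were shown to be stable under a zero-mass condition in \cite{MN,Go}, and without it in \cite{Liu,SX,LZ}. For strong shocks, Mascia--Zumbrun \cite{MZ} reduced stability in $L^1\cap H^3$ to a spectral condition. Vasseur--Yao \cite{VY} and He--Huang \cite{HH} treated strong shocks of \eqref{NS} by anti-derivatives and the effective velocity. The method of $a$-contraction handles weak shocks and perturbations in $H^1$, which may be small \cite{KVW} or, by a recent result of Zhang--Zhao \cite{ZZ}, large.

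Perturbations that do not decay have been treated for systems when they are asymptotically periodic. Following the scalar analysis in \cite{XYY}, Huang--Yuan \cite{HY} proved the stability of strong shocks of \eqref{NS} under a zero-mass type condition. Their ansatz joins two periodic solutions through the profile along shift curves fixed by the balance of mass. What is left is square integrable and accessible to the anti-derivative method. See \cite{YY,CHM,MY} for further developments. These arguments depend on the exponential decay of periodic solutions, which comes from the Poincar\'e inequality.

Without periodicity that decay is lost, and the far field becomes a problem in itself. Scalar equations have a maximum principle; see \cite{GS} for bounded data and \cite{WX} for Burgers shocks under white noise. For inviscid $2\times2$ systems, Glimm--Lax \cite{GL} constructed decaying solutions from small bounded data; see also \cite{BCM}. For parabolic systems, de Rijk \cite{dR} developed an $L^\infty$ theory of wave trains, which uses the Cole--Hopf transform for a single critical mode with a bounded anti-derivative. System \eqref{NS} has two critical modes, and we know of no published stability result for its shocks under non-decaying perturbations that are not asymptotically periodic.

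This paper proves stability whenever $\omega(L)/L$ is small and tends to zero at a logarithmic rate. No zero-mass condition is needed. For a completely arbitrary small bounded perturbation we obtain stability over exponentially long times, but not for all times.

The main difficulty is the following. At amplitude $M$, the viscous dissipation of one acoustic family is a source of size up to $M^4$ for the other. Over a time $t$ this is a small perturbation only if $M^3t\ll1$. When $\omega(L)\sim L^\theta$, that restricts one to $\theta$ below the random-walk exponent $1/2$. To reach every $\theta<1$, and logarithmic rates beyond that, we show that genuine nonlinearity prevents the dissipation from concentrating (Lemma \ref{L:gain}). It follows that each family is close to a Burgers flow at every scale, in the spirit of weakly nonlinear geometric optics \cite{DM}. Summing the errors over the scales gives an approximate maximum principle with only a logarithmic loss (Proposition \ref{P:outer}).

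Near the shock we apply the energy identity of \cite{HH,HY} to a blow-up limit, where it yields a Liouville theorem (Lemma \ref{L:liou}).

Section \ref{S2} sets up the ansatz and states the results. They are proved in Section \ref{S3}, apart from Proposition \ref{P:outer} and Lemma \ref{L:liou}, which occupy Section \ref{S4}. Two standard lemmas are proved in the appendix.

\section{Ansatz and Main Result}\label{S2}

The letter $\kappa$ denotes small positive constants, and $\jb{x}=(1+x^2)^{1/2}$. Let
\[
g:=\frac{V-v_l}{v_r-v_l},\qquad\text{so that}\qquad S=S_l(1-g)+S_rg.
\]
As long as $v$ is $C^1$-close to a translate of $V$, there is a unique point $X(t)$ with $v(X(t),t)=V(0)$. Set
\[
Y(t):=X(t)-st,\qquad \xi:=x-X(t),\qquad Z=(\phi,\psi):=(v,u)-S(\xi).
\]
Then
\begin{equation}\label{pert}
\p_tZ=\p_x\mathbf F+Y'S'(\xi),\qquad \mathbf F:=\big(\psi,\ p(V)-p(v)+\nu(v)\p_xu-\nu(V)U'\big),
\end{equation}
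and differentiating the definition of $X$ gives
\begin{equation}\label{Yp}
Y'=-\frac{\p_x\psi+s\p_x\phi}{V'+\p_x\phi}\Big|_{\xi=0}.
\end{equation}

\textbf{Ansatz.} We write the solution as
\[
(v,u)=\big[S_l(1-g(\xi))+Z^l\big]+\big[S_rg(\xi)+Z^r\big],\qquad Z^l:=(1-g(\xi))Z,\quad Z^r:=g(\xi)Z.
\]
In \cite{HY} the two outer fields are built from given periodic solutions. Here they are unknowns. Side $l$ means $\xi\le0$ and side $r$ means $\xi\ge0$. For $*\in\{l,r\}$ let $\beta_*=\nu(v_*)/2$ and
\[
\A_*Z:=(\p_x\psi,\ c_*^2\p_x\phi+2\beta_*\p_x^2\psi),\qquad \Lambda^*_\pm Z:=\psi-\beta_*\p_x\phi\pm c_*\phi.
\]
For small $Z$, \eqref{pert} gives
\begin{equation}\label{outer}
\p_tZ^*=\A_*Z^*+\p_xN^*+f^*,\qquad |\p_x^jf^*|\le Ce^{-\kappa|\xi|}\Big(|Y'|+\sum_{i\le j+2}|\p_x^iZ|\Big).
\end{equation}
Here $N^*$ is the part of $\mathbf F$ which is at least quadratic in $(\phi,\p_x\psi)$, multiplied by $1-g$ or by $g$.

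The amplitude $\Lambda^*_\pm Z$ travels with velocity $\mp c_*$. Hence $\Lambda^l_-,\Lambda^r_+,\Lambda^r_-$ are \emph{incoming} at the shock, and $\Lambda^l_+$ is \emph{outgoing}. We need the following standard description of the linear flow (cf.\ \cite{Ze}), in which the index $*$ is dropped.

\begin{Lem}\label{L:green}
Fix any large $n$, and let $K^j_\pm(x,t)=(1+t)^{-\frac{1+j}2}\jb{(x\pm ct)/\sqrt{1+t}}^{-n}$. Then
\[
e^{t\A}Z=\sum_\pm\Gamma_\pm(t)*\Lambda_\pm Z+\Gamma_0(t)*Z+\mathcal R(t)Z,
\]
where, for all $j\ge0$,
\[
|\p_x^j\Gamma_\pm|\le CK^j_\pm,\qquad |\p_x^j\Lambda_\mp\Gamma_\pm|\le CK^{j+2}_\pm,\qquad |\p_x^j\Gamma_0|\le C(K_+^{j+2}+K_-^{j+2}).
\]
The operator $\mathcal R(t)$ commutes with $\p_x$, and $|\mathcal R(t)Z(x)|\le Ce^{-\kappa t}\sup_{y}\jb{x-y}^{-n}\sum_{i\le2}|\p^iZ(y)|$.
\end{Lem}

All rates will be obtained from one statement. Fix $\alpha\in(0,\frac12)$ and $T\in(0,\infty]$. We call a continuous nonincreasing function $m:[0,T)\to(0,1)$, with $\delta:=m(0)$, an \emph{$\e$-envelope} for $Z_0$ if the following hold on $[0,T)$:
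\begin{itemize}
\item[(A1)] $(\delta^{-2}+t)^\alpha m(t)$ is nondecreasing;
\item[(A2)] $m(t)\le\e\log^{-36}(e+t)$;
\item[(A3)] $\norm{Z_0}_{W^{12,\infty}}\le\e\delta$ and $\omega(tm(t))\le\e\,t\,m(t)^2$.
\end{itemize}
Put $H(t):=tm(t)^2+\sqrt{1+t}\,m(t)$. With $(\Phi_0,\Psi_0)(x):=\int_0^xZ_0$, define
\begin{equation}\label{Ylin}
\begin{aligned}
\Y(t):=\frac1{(s+c_l)(v_r-v_l)}\Big\{&\frac{c_r-c_l}{2c_r}(\Psi_0+c_r\Phi_0)(st+c_rt)\\
&+\frac{c_r+c_l}{2c_r}(\Psi_0-c_r\Phi_0)(st-c_rt)-(\Psi_0-c_l\Phi_0)(st-c_lt)\Big\}.
\end{aligned}
\end{equation}
Finally, let $\mathcal N(t):=\sup_{x}\norm{Z(t)}_{H^{12}(x,x+1)}$.

\begin{Thm}\label{T:main}
There are $\e_0,C>0$, depending only on $p,\mu,S$ and $\alpha$, with the following property. If $Z_0$ has an $\e_0$-envelope $m$ on $[0,T)$, then \eqref{NS}, \eqref{ic} has a unique solution on $[0,T)$ with $\mathcal N$ locally bounded, and for $0\le t<T$,
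\begin{gather}
\norm{(v,u)(\cdot,t)-S(\cdot-X(t))}_{L^\infty(\R)}\le m(t),\qquad \mathcal N(t)+|X'(t)-s|\le Cm(t),\label{main1}\\
|X(t)-st-\Y(t)|\le CH(t).\label{main2}
\end{gather}
\end{Thm}

\begin{Cor}\label{C:rates}
Let $\norm{Z_0}_{W^{12,\infty}}\le\eta$, with $\eta$ small enough.
\begin{itemize}
\item[(i)] If $\omega(L)\le\eta L\log^{-36}(e+L)$ for all $L$, then the solution is global and
\[
\norm{Z(t)}_{L^\infty}\le C\eta\log^{-36}(e+\eta^2t).
\]
\item[(ii)] Let $0<\theta<1$, and allow $C$ and the threshold for $\eta$ to depend on $\theta$. If $\omega(L)\le\eta L^\theta$ for all $L$, then the solution is global and
\[
\norm{Z(t)}_{L^\infty}\le C\eta(1+\eta^2t)^{-\frac{1-\theta}{2-\theta}},\qquad |X(t)-st-\Y(t)|\le C(1+\eta^2t)^{\frac\theta{2-\theta}}.
\]
The exponent of $t$ in the first bound is optimal.
\item[(iii)] With no condition on $\omega$, the solution exists and satisfies $\norm{Z(t)}_{L^\infty}\le C\eta$ for $t\le\exp(\kappa\eta^{-1/36})$.
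\end{itemize}
\end{Cor}

\begin{Rem}
Part (ii) covers small smooth sums of an $L^q$ function, $q<\infty$, and of oscillations with a bounded primitive. The latter may differ on the two half-lines. Examples are periodic functions of mean zero and trigonometric sums with arbitrary nonzero real frequencies. In (ii) the function $\Y$ can be as large as $\eta t^\theta$, and then it is the leading term of the shift.
\end{Rem}

\begin{Cor}\label{C:random}
Let $\mathbf z_j$, $j\in\mathbb Z$, be i.i.d.\ bounded centered random vectors in $\R^2$, and let $\chi\in C_c^\infty(0,1)$ have integral $1$. For large $R$ take
\[
Z_0(x)=\eta_R\sum_{|j|\le R^2}\mathbf z_j\,\chi(x-j),\qquad R^{-1/3}\le\eta_R\le(\log\log R)^{-37}.
\]
As $R\to\infty$, the solution is global and satisfies $\norm{Z(t)}_{L^\infty}\le C\eta_R$ with probability tending to one. The process $(X(Rt)-sRt)/(\eta_R\sqrt R)$ converges in law, locally uniformly in $t$. The limit is the Gaussian process given by \eqref{Ylin} when $(\Phi_0,\Psi_0)$ is a two-sided Brownian motion with the covariance of $\mathbf z_0$.
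\end{Cor}

\begin{Rem}
We have not tried to optimize the numbers $12$ and $36$. We do not prove that (iii) holds for all times.
\end{Rem}

\section{Proof of Theorem \ref{T:main}}\label{S3}

Let $m$ be an $\e$-envelope. Constants in $\ls$ and $O(\cdot)$ depend only on $p,\mu,S,\alpha$. We write $o(1)$ for a quantity which tends to $0$ as $\e\to0$, uniformly in the data, the envelope and the time.

By (A1), $m(t')\le\big(\frac{1+t}{1+t'}\big)^\alpha m(t)$ for $t'\le t$, and $H$ is nondecreasing. Hence
\begin{equation}\label{m1}
\int_0^t\Big(m^2+\frac m{\sqrt{1+t'}}\Big)dt'\ls H(t),\qquad H(t/K)\ls K^{\alpha-\frac12}H(t)\quad\text{for }t\ge K\ge1.
\end{equation}
Also $m(t)\ge\delta(1+\delta^2t)^{-\alpha}$, so $m(t)^{-2}\le\delta^{-2}+t$. Using (A1) again,
\begin{equation}\label{m2}
m(t-\tau)\le2m(t)\qquad\text{for }0\le\tau\le\min\{t,\tfrac12m(t)^{-2}\}.
\end{equation}

Our a priori assumption is that, on some interval $[0,T']\subset[0,T)$,
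\begin{equation}\label{apriori}
\norm{Z(t)}_{L^\infty}\le m(t)\quad\text{and}\quad\mathcal N(t)\le\delta_0,
\end{equation}
where $\delta_0$ is a small fixed constant. Derivatives are then controlled by a damping estimate of the type used in \cite{MZ}.

\begin{Lem}\label{L:damp}
Under \eqref{apriori}, $\norm{Z(t)}_{W^{11,\infty}}+|Y'(t)|\ls\mathcal N(t)\ls m(t)$ on $[0,T']$.
\end{Lem}

\begin{Prop}[A priori estimates]\label{P:apriori}
Under \eqref{apriori}, $\norm{Z(t)}_{L^\infty}=o(1)\,m(t)$ on $[0,T']$, and \eqref{main2} holds there.
\end{Prop}

The proof rests on two results established in Section \ref{S4}. The first concerns a solution of \eqref{NS} near a constant state $\bar S\in\{S_l,S_r\}$, with the corresponding $c$ and $\Lambda_\pm$.

\begin{Prop}\label{P:outer}
Let $M$ be small, $\tau\ge M^{-3/2}$, and fix a sign. Suppose that $W:=(v,u)-\bar S$ satisfies
\begin{equation}\label{good}
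|W|\ls M,\qquad|\p_xW|\ls M^{7/4},\qquad|\p_x^2W|\ls M^{5/2}
\end{equation}
in the cone
\[
\mathcal C_\pm:=\big\{t_1-\tau\le t\le t_1,\ \ |x-x_1\mp c(t_1-t)|\le M^{1/6}(t_1-t+M^{-3/2})\big\}.
\]
Then, for $0<\lambda\le M^{2/5}\tau$,
\[
|\Lambda_\pm W(x_1,t_1)|\le\sup_J\Big|\frac1\lambda\int_J\Lambda_\pm W(x,t_1-\tau)\,dx\Big|+C\lambda\min\Big\{\frac1\tau,\frac M{\sqrt\tau}\Big\}+CM^{19/18}\log\tau,
\]
where $J$ ranges over the intervals of length $\lambda$ in the base of the cone.
\end{Prop}

The second concerns the linearization of \eqref{pert} in the variables $(\xi,t)$. For $z=(\phi,\psi)$ it reads
\begin{equation}\label{lin}
\p_tz=\p_\xi F[z]+\mathsf y(t)S',\qquad F[z]:=\big(s\phi+\psi,\ s\psi-p'(V)\phi+\nu(V)\p_\xi\psi+\nu'(V)U'\phi\big).
\end{equation}

\begin{Lem}\label{L:liou}
Let $z$ solve \eqref{lin} for $t\in(-\infty,0]$, with $\norm{z(t)}_{W^{6,\infty}}$ and $\mathsf y(t)$ bounded. Suppose that for each of the three incoming operators $\Lambda$ there is a constant $\mathsf a_\Lambda$ such that, on the corresponding side,
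\begin{equation}\label{inc}
|\Lambda z-\mathsf a_\Lambda|+|\p_\xi\Lambda z|+|\p_\xi^2z|\le C\jb\xi^{-1}.
\end{equation}
Then $F[z]=F_l(1-g)+F_rg$, where the constant vectors $F_l,F_r$ depend linearly on the $\mathsf a_\Lambda$. If these three constants vanish and $\phi(0,t)\equiv0$, then $z\equiv0$.
\end{Lem}

\subsection{Proof of Proposition \ref{P:apriori}}

Since $Y'=O(\e)$, the lines with velocity $\pm c_*$ are uniformly transversal to the shock curve $x=X(t)$. We begin with the balance of mass.

\begin{Lem}\label{L:mass}
Estimate \eqref{main2} holds, and $\big|\int_JZ(x,t)\,dx\big|\ls\omega(|J|)+H(t)$ for every interval $J$.
\end{Lem}

\begin{proof}
By \eqref{pert} there is a primitive $(\Phi^l,\Psi^l)$ of $Z$ with $\p_t(\Phi^l,\Psi^l)=\mathbf F+Y'(S(\xi)-S_l)$. Since $X(0)=O(\delta)$, we can normalize it to equal $(\Phi_0,\Psi_0)+O(\delta)$ at $t=0$. Let
\begin{equation}\label{jump}
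(\Phi^r,\Psi^r):=(\Phi^l,\Psi^l)-Y(t)(S_r-S_l),\qquad B^*_\pm:=\Psi^*\pm c_*\Phi^*.
\end{equation}
With $\chi_l=\min\{1,e^{\kappa\xi}\}$ and $\chi_r=\min\{1,e^{-\kappa\xi}\}$, we have
\[
(\p_t\mp c_*\p_x)B^*_\pm=2\beta_*\p_x\psi+O(m^2)+O(m\chi_*).
\]

Let $\gamma$ be a line with velocity $\mp c_*$ which stays on side $*$ for $t_1\le t\le t_2$. Let $\chi_0$ be a smooth probability density supported in $[-1,1]$, and set
\[
\bar B(t):=\int\chi_0(y)B^*_\pm(\gamma(t)+y\sqrt{1+t},t)\,dy.
\]
Then $\bar B(t)=B^*_\pm(\gamma(t),t)+O(H(t))$. Integrating the viscous term by parts gives
\[
|\bar B'|\ls m^2+\frac m{\sqrt{1+t}}+m\int\chi_0\chi_*\,dy.
\]
Let $t_i$ be the endpoint at which $\gamma$ is closer to the shock. By transversality, the last integral is $O(e^{-\kappa|t-t_i|})$ unless $|t-t_i|\ls\sqrt{1+t_i}$. So the last term has time integral $O(m(t_i)\sqrt{1+t_i})$. With \eqref{m1} we obtain
\begin{equation}\label{transport}
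|B^*_\pm(\gamma(t_2),t_2)-B^*_\pm(\gamma(t_1),t_1)|\ls H(t_2).
\end{equation}

The three incoming lines through $(X(t),t)$ reach $t=0$ without crossing the shock. Hence, at this point and up to $O(H(t))$,
\[
B^r_\pm=(\Psi_0\pm c_r\Phi_0)(X\pm c_rt),\qquad B^l_-=(\Psi_0-c_l\Phi_0)(X-c_lt).
\]
On the other hand, \eqref{jump} gives
\[
(s+c_l)(v_r-v_l)Y=\frac{c_r-c_l}{2c_r}B^r_++\frac{c_r+c_l}{2c_r}B^r_--B^l_-.
\]
As $|Y|\ls\delta+tm$, (A3) and the subadditivity of $\omega$ give $\omega(|Y|)\ls H$. We may therefore replace $X$ by $st$ in the arguments of $\Phi_0,\Psi_0$, which proves \eqref{main2}.

By \eqref{jump}, the outgoing trace $B^l_+(X(t),t)$ is a linear combination of the three incoming traces. Now follow both backward lines from a point $(x,t)$ to the initial line or to the shock, and use \eqref{transport}. The real line splits into three intervals on each of which $(\Phi^*,\Psi^*)(x,t)$ is, up to $O(H(t))$, a fixed linear combination of values of $\Phi_0,\Psi_0$ at points that are Lipschitz functions of $x$. Taking differences proves the second assertion.
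\end{proof}

Next we apply Duhamel's formula to \eqref{outer}, starting at a time $t_0$:
\begin{equation}\label{duh}
Z^*(t)=e^{(t-t_0)\A_*}Z^*(t_0)+\int_{t_0}^te^{(t-t')\A_*}\p_xN^*dt'+\int_{t_0}^te^{(t-t')\A_*}f^*dt'=:Z^*_{\rm free}+Z^*_{\rm nl}+Z^*_{\rm src}.
\end{equation}
Let $[f](t):=\max_*\sup_\xi e^{\kappa|\xi|/2}\sum_{j\le4}|\p_x^jf^*|$, with $\kappa$ as in \eqref{outer}. Then $[f]\ls m$.

\begin{Lem}\label{L:duh}
Let $M=m(t)$.
\begin{itemize}
\item[(a)] If $t\ge M^{-8/5}$ and $|\xi|\ge M^{-8/5}$, then $|\p_xZ|\ls M^{7/4}$ and $|\p_x^2Z|\ls M^{5/2}$.
\item[(b)] If $0\le t-t_0\le3M^{-9/5}$, then $\norm{Z^*_{\rm nl}}_{W^{2,\infty}}\ls M^{11/10}$ and $\norm{Z^*_{\rm src}}_{L^\infty}\ls\sup_{[t_0,t]}[f]$. On side $*$, for each incoming $\Lambda$ of that side,
\[
|\Lambda Z^*_{\rm src}|+|\p_x\Lambda Z^*_{\rm src}|+|\p_x^2Z^*_{\rm src}|\ls M\jb\xi^{-1}.
\]
\end{itemize}
\end{Lem}

\begin{proof}
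By \eqref{m2}, $m\ls M$ at all times used below.

(a) Take $t-t_0=\tau:=M^{-3/2}$. Suppose first that the time and the distance to the shock are at least $\frac12M^{-8/5}$, which is much larger than $\tau$. By Lemma \ref{L:green} with $n$ large, $Z_{\rm src}^*$ and its derivatives of order at most $6$ are $O(M^3)$ there. Hence, for $1\le j\le6$,
\[
|\p_x^jZ^*|\ls M\tau^{-1/2}+M^2\int_0^\tau\frac{dr}{1+r}+M^3\ls M^{7/4}.
\]
In this region it follows that $|\p_x^jN^*|\ls M^{11/4}$ for $1\le j\le5$. Use \eqref{duh} once more at a point as in the statement, now leaving one derivative on $N^*$. The part of $N^*$ outside the region contributes $O(M^3)$, so $|\p_x^2Z^*|\ls M/\tau+M^{11/4}\log\tau+M^3\ls M^{5/2}$.

(b) Lemma \ref{L:green} bounds $Z^*_{\rm nl}$ by $CM^2\sqrt{1+t-t_0}$. The source at time $t-r$ is exponentially localized at $X(t-r)$. So $Z^*_{\rm src}$ is controlled by the integrals
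\[
I^j_\pm=\int_0^{t-t_0} K^j_\pm\big(\xi+X(t)-X(t-r),r\big)\,dr.
\]
The function $\xi+X(t)-X(t-r)\pm c_*r$ is monotone in $r$, with slope comparable to $1$. Therefore $I^0_\pm\ls1$ and $I^2_\pm\ls\jb\xi^{-1}$. For an incoming family on side $*$ this function has modulus at least $|\xi|+\kappa r$, and then also $I^0_\pm\ls\jb\xi^{-1}$. The outgoing kernel enters the last estimate of (b) only through $\Lambda_-\Gamma_+$ and $\p_x^2\Gamma_+$, which are $O(K^2_+)$. The term $\mathcal R$ contributes $O(\jb\xi^{-1}\sup[f])$.
\end{proof}

Write $a_\pm=\Lambda^*_\pm Z$ on side $*$. In the region of Lemma \ref{L:duh}(a), the difference between $Z$ and $(v,u)-S_*$, and that between $Z$ and $Z^*$, are smaller than any power of $m$, together with their derivatives and their integrals over intervals. We ignore these differences below.

\medskip
\emph{Step 1: decay away from the shock.} Fix $K\ge2$, let $t\ge m(t)^{-5/3}$, and put $\tau=(1-K^{-1})t$ and $M=m(t/K)\le K^\alpha m(t)$. We claim that if the cone $\mathcal C_\pm$ with tip $(x,t)$ stays at distance at least $m(t)^{-8/5}$ from the shock, then
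\begin{equation}\label{decay}
|a_\pm(x,t)|\le\big(CK^{-\alpha'}+o_K(1)\big)m(t),\qquad\alpha':=\tfrac14-\tfrac\alpha2.
\end{equation}
Here $o_K(1)\to0$ as $\e\to0$ for fixed $K$.

Lemma \ref{L:duh}(a) gives \eqref{good} in the cone. Apply Proposition \ref{P:outer} with $\lambda=K^{-\alpha'}\lambda_0$, where $\lambda_0:=H(t)/m(t)=tm(t)+\sqrt{1+t}$. By (A3) and subadditivity, $\omega(\lambda_0)\le2\e H(t)$. So, by Lemma \ref{L:mass} and \eqref{m1}, the averages over the base are at most
\[
C\,\frac{\omega(\lambda_0)+H(t/K)}{\lambda}\ls(\e K^{\alpha'}+K^{-\alpha'})\,m(t).
\]
For the second term we distinguish two cases. If $\delta^2t\ge1$, then $tm(t)^2\ge\frac12$, so $\lambda_0/\tau\ls m(t)$. If $\delta^2t\le1$, then $M\le2m(t)$ and $\lambda_0\ls\sqrt t$, so $\lambda_0M/\sqrt\tau\ls m(t)$. In both cases the second term is $O(K^{-\alpha'}m(t))$. The third term is at most $C_K\e^{1/18}m(t)$ by (A2). This proves \eqref{decay}.

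The cone of an incoming family moves away from the shock as time runs backward. Since $K$ is arbitrary,
\begin{equation}\label{step1}
\text{the incoming amplitudes are }o(1)\,m(t)\text{ wherever }t\ge m(t)^{-5/3},\ |\xi|\ge m(t)^{-5/3}.
\end{equation}

\emph{Step 2: the shock layer.} Let $M=m(t)$. In \eqref{duh} take $t_0=t-M^{-9/5}$ if $t\ge2M^{-9/5}$, and $t_0=0$ otherwise. We claim that
\begin{equation}\label{free}
\norm{\p_xZ^*_{\rm free}}_{W^{2,\infty}}=o(1)M,\qquad |Z^*_{\rm free}|=o(1)M\quad\text{on side }*\text{ for }|\xi|\le M^{-7/4}.
\end{equation}
If $t_0=0$, both bounds hold on the whole line by (A3) and \eqref{m2}.

If $t_0>0$, Lemma \ref{L:green} gives the first bound, and shows that $\Gamma_0$ and $\mathcal R$ contribute $o(1)M$ to the second. Up to negligible tails, an incoming kernel samples its own amplitude at time $t_0$, on side $*$, at distance at least $\kappa M^{-9/5}$ from the shock. There \eqref{step1} applies. The outgoing kernel samples $Z^l$ at a comparable distance to the right of the shock, where the factor $1-g$ is negligible. This proves \eqref{free}. With the same $t_0$, it also holds at times within a bounded distance of $t$.

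We now show that
\begin{equation}\label{step2}
\sup_{|\xi|\le R}|Z(t)|=o(1)\,m(t)\qquad\text{for each fixed }R.
\end{equation}
Otherwise there are $\e_n\to0$, with solutions $Z_n$, envelopes $m_n$ and times $t_n$, along which \eqref{step2} fails. Set $z_n(\xi,t)=Z_n(\xi,t_n+t)/m_n(t_n)$, using the variables $(\xi,t)$. By (A1), $m_n(t_n+t)/m_n(t_n)\to1$ locally uniformly in $t$.

By Lemma \ref{L:damp}, a subsequence converges locally, with ten space derivatives, to a bounded solution $z$ of \eqref{lin} with $\phi(0,t)=0$. If $t_n$ stays bounded, $z$ has zero initial data by (A3), and we extend it by zero to earlier times. By \eqref{duh}, \eqref{free} and Lemma \ref{L:duh}(b), $z$ satisfies \eqref{inc}. The constants $\mathsf a_\Lambda$ are the limits of $\Lambda Z^*_{\rm free}/m_n(t_n)$, and they vanish. Lemma \ref{L:liou} gives $z\equiv0$, a contradiction.

By \eqref{step2}, interpolation with Lemma \ref{L:damp}, and \eqref{Yp}, we have $[f]=o(1)\,m$ on $[0,T']$. Returning to \eqref{duh} and Lemma \ref{L:duh}(b), we find
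\begin{equation}\label{step2b}
|Z|=o(1)\,m(t)\qquad\text{if }|\xi|\le m(t)^{-7/4}\text{ or }t<2m(t)^{-9/5}.
\end{equation}

\emph{Step 3: the outgoing wave.} Let $t\ge2m(t)^{-9/5}$ and $\xi\le-m(t)^{-7/4}$. Fix $K$, and follow the line with velocity $-c_l$ backward from $(x,t)$. If it does not meet the shock after time $t/(2K)$, it stays at distance at least $\kappa t/K$ from the shock during $[t/K,t]$. Then \eqref{decay} applies to $a_+$.

Otherwise put $M=m(t/(3K))$. At a point at distance $d\ge m(t)^{-5/3}$ from the shock, apply Proposition \ref{P:outer} with $\tau=d/(2c_l+2s)$ and $\lambda\to0$. This yields an earlier point, at a distance between $d/3$ and $2d/3$, at which $|a_+|$ is smaller by at most $CM^{19/18}\log t$. Repeat this until the distance drops below $m(t)^{-5/3}$, which takes $O(\log t)$ steps.

The points stay within $O(M^{1/6}t)$ of the line. Hence all times exceed $t/(3K)$, and all cones lie in the region of Lemma \ref{L:duh}(a). At the last point, \eqref{step2b} and Lemma \ref{L:duh}(a) give $a_+=o_K(1)\,m(t)$. The accumulated error is $O(M^{19/18}\log^2t)\le C_K\e^{1/18}m(t)$ by (A2). Since $K$ is arbitrary, $a_+(x,t)=o(1)\,m(t)$ in both cases.

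Outside the region \eqref{step2b} we have $|Z|\ls|a_+|+|a_-|+m^{7/4}$. Together with \eqref{step1}, this proves Proposition \ref{P:apriori}. \qed

\subsection{Proof of Theorem \ref{T:main} and the corollaries}

\begin{proof}[Proof of Theorem \ref{T:main}]
Local existence and uniqueness in uniformly local Sobolev spaces follow by the usual iteration from weighted estimates such as those in the appendix; cf.\ \cite{Ka}. If $\mathcal N$ is small at some time, the solution continues for one unit of time, $\mathcal N$ grows at most by a constant factor, and $\norm{Z}_{L^\infty}$ is continuous. Initially $\mathcal N(0)\ls\e\delta$. For $\e=\e_0$ small, Lemma \ref{L:damp} and Proposition \ref{P:apriori} improve \eqref{apriori} to $\norm Z_{L^\infty}\le m/2$ and $\mathcal N\le Cm\le C\e_0$. Hence the solution extends to $[0,T)$ and satisfies \eqref{main1} and \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rates}]
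Let $\delta=C_1\eta$ with $C_1$ large.

For (i) take $\alpha=\frac14$ and $m=\delta\big(1+\frac1{200}\log(1+\delta^2t)\big)^{-36}$. Then (A1) holds, and $m\log^{36}(e+t)\ls\delta\log^{36}(1/\delta)$ gives (A2). Condition (A3) follows from $1+\log(1+\delta^2t)\ls\log(e+tm)$.

For (iii) take $\alpha=\frac14$ and $m\equiv\delta$ on the interval where (A2) holds. Then (A3) follows from \eqref{omega}.

For (ii) take $\alpha=\frac{1-\theta}{2-\theta}$ and $m=\delta(1+\delta^2t)^{-\alpha}$. Conditions (A1) and (A2) hold for small $\eta$. If $\delta^2t\le1$, (A3) follows from \eqref{omega}. If $\delta^2t\ge1$, it follows from $t^{1-\theta}m^{2-\theta}\ge\delta^\theta/4\ge\delta/4$. Moreover $H\ls(1+\delta^2t)^{\theta/(2-\theta)}$.

To see optimality, take $Z_0=(0,\eta'\jb x^{\theta-1})$ with $\eta'>0$ small, and $J=[-c_lt-2L,-c_lt-L]$ with $L,t\ge1$. By \eqref{transport},
\[
\int_J(\psi+c_l\phi)(x,t)\,dx\ge\kappa\eta'L^\theta-Ct^{\theta/(2-\theta)}.
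\]
Choosing $L=C(\eta')\,t^{1/(2-\theta)}$ gives $\norm{Z(t)}_{L^\infty}\ge\kappa(\eta')\,t^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:random}]
By Hoeffding's inequality and a union bound, with probability tending to one,
\[
\omega(L)\le C\eta_R\min\{L,\sqrt{L\log R}\}\qquad\text{for all }L.
\]
Take $\alpha=\frac13$, $\delta=C_1\eta_R$ and $m=\delta(1+\delta^2t/\log R)^{-1/3}$. Then (A1) holds, and (A2) holds because $\delta\log^{36}(\delta^{-2}\log R)\to0$. For (A3), use the first bound on $\omega$ if $\delta^2t\le\log R$. Otherwise use the second, together with $tm^3\ge\frac12\delta\log R$. For bounded $t$,
\[
H(Rt)\ls(\delta\log R)^{2/3}R^{1/3}+(\delta\log R)^{1/3}R^{1/6},
\]
which is negligible compared with $\eta_R\sqrt R$. Now apply \eqref{main2} and Donsker's theorem.
\end{proof}

\section{Proof of Proposition \ref{P:outer} and Lemma \ref{L:liou}}\label{S4}

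\subsection{Proof of Proposition \ref{P:outer}}

The symmetry $(x,u)\mapsto(-x,-u)$ exchanges the two families, so we consider $\Lambda_+$. In this subsection $W=(\phi,\psi)$ and $\bar S=(\bar v,\bar u)$, and
\[
a=\Lambda_+W,\qquad b=\Lambda_-W,\qquad\LL=\p_t-c\p_x,\qquad k=\frac{p''(\bar v)}{8c^2}>0.
\]
A set is called \emph{good} if \eqref{good} holds on it.

Let $(\Phi,\Psi)$ be a primitive of $W$ with $\Phi_t=\psi$ and $\Psi_t=p(\bar v)-p(v)+\nu(v)\psi_x$. Put $A=\Psi-\beta\phi+c\Phi$, so that $A_x=a$. Since $\phi=(a-b)/(2c)$, Taylor expansion gives
\begin{equation}\label{eqA}
\LL A-\beta A_{xx}+k(a-b)^2=O(M^{5/2}).
\end{equation}
The product $ab$ is removed by the coordinate $y:=x+ct+2k\Phi$, for which
\begin{equation}\label{ycoord}
y_x=1+O(M),\qquad y_{xx}=O(M^{7/4}),\qquad\LL y=2kb+O(M^{7/4}).
\end{equation}
A hat denotes a function expressed in $(y,t)$. Thus $\hat A_y=a+O(M^2)$ and $|\hat A_{yy}|+|\hat A_t|\ls M^{7/4}$.

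The term $b^2$ will be removed by the entropy $\E=\frac12\psi^2+\int_{\bar v}^v(p(\bar v)-p)$. With $q=(p(v)-p(\bar v))\psi-\nu(v)\psi\psi_x$ and $D=\nu(v)\psi_x^2$, we have
\begin{equation}\label{entropy}
\E_t+q_x=-D,\qquad\E=\frac{a^2+b^2}4+O(M^{11/4}),\qquad q=\frac c4(b^2-a^2)+O(M^{11/4}).
\end{equation}
Integrating against a cutoff in $x$ shows that
\begin{equation}\label{crude}
\iint_QD\ls M^2\ell
\end{equation}
for every square $Q$ of side $\ell$ whose horizontal double is good.

We compare $\hat A$ with solutions of
\begin{equation}\label{HJ}
h_t-\beta h_{yy}+kh_y^2=0\quad(y\in\R,\ t>t_0),\qquad|h_y(\cdot,t_0)|\ls M.
\end{equation}
Write $r=t-t_0$. By the maximum principle, $|h_y|\ls M$ and $|h-h(\cdot,t_0)|\ls M^2r+M\sqrt r$, and $\sup_y|h(y+\lambda,t)-h(y,t)|$ is nonincreasing in $t$.

Let $y'$ be a random variable with density proportional to $\exp\big(-\frac{(y-y')^2}{4\beta r}-\frac k\beta h(y',t_0)\big)$. The Cole--Hopf formula \cite{Ho} gives $h_y=\mathbb E[y-y']/(2kr)=\mathbb E[h_y(y',t_0)]$. Differentiating both expressions,
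\[
h_{yy}=\frac1{2kr}-\frac{\operatorname{Var}y'}{4k\beta r^2}=\frac{\operatorname{Cov}(h_y(y',t_0),y')}{2\beta r}.
\]
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{ole}
h_{yy}^2\ls M^2\Big(\frac1{2kr}-h_{yy}\Big),\qquad\text{and hence}\qquad h_{yy}\le C\min\Big\{\frac1r,\frac M{\sqrt r}\Big\}.
\end{equation}

\begin{Lem}\label{L:strip}
Let $\tau\ge M^{-1}$, $w=M^{1/3}\tau$, $t_0=t_1-\tau$, $\gamma(t)=x_1+c(t_1-t)$ and $y_1=y(x_1,t_1)$. Suppose that the strip $\Sigma=\{t_0\le t\le t_1,\ |x-\gamma(t)|\le w\}$ is good, and set
\[
\Delta:=M^{7/3}\tau+\iint_\Sigma D.
\]
Let $h$ solve \eqref{HJ}, with $h(\cdot,t_0)=\hat A(\cdot,t_0)$ on $|y-y_1|\le w/2$. Then, on the rectangle $|y-y_1|\le w/4$, $t_0\le t\le t_1$, there are functions $d(y,t)$, $\varrho(y,t)$ and $G(t)$ such that
\begin{gather*}
d=\hat A-h+G(t)+O(M^2w),\qquad k(\hat A_y^2-h_y^2)=-d_t+\beta d_{yy}+\varrho,\\
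\sup|d|+\int_{t_0}^{t_1}\sup_y|\varrho|\,dt\ls\Delta.
\end{gather*}
\end{Lem}

\begin{proof}
Let $E(x,t)=\int_{\gamma(t)}^x\E\,dx'=O(M^2w)$. By \eqref{entropy},
\[
\LL E=-\frac c2b^2(x,t)+\frac c2b^2(\gamma(t),t)-\int_{\gamma(t)}^xD\,dx'+O(M^{11/4}).
\]
Put $G(t)=k\int_{t_0}^tb^2(\gamma(t'),t')\,dt'$ and $B=A-\frac{2k}cE+G$. Then $B_x=a+O(M^2)$ and $B_{xx}=a_x+O(M^{11/4})$. So \eqref{eqA} and \eqref{ycoord} give
\[
\hat B_t-\beta\hat B_{yy}+k\hat B_y^2=\varrho_0,\qquad|\varrho_0|\ls M^{5/2}+\int_{\gamma(t)-w}^{\gamma(t)+w}D\,dx.
\]
Along $\gamma$ we have $y-y_1=O(M\tau)$, which is much smaller than $w$. Hence the rectangle $|y-y_1|\le w/2$ lies in $\Sigma$. On it, $d:=\hat B-h$ solves
\[
d_t+k(\hat B_y+h_y)d_y-\beta d_{yy}=\varrho_0,
\]
with a drift of size $O(M)$. Initially $|d|\ls M^2w$, and on the lateral sides $|d|\ls M\tau$.

Let $\lambda_1=M\tau+\sqrt\tau$, so that $w/\lambda_1\ge\frac12M^{-1/6}$. For large $C$, the function
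\[
CM^2w+\int_{t_0}^t\sup_y|\varrho_0|\,dt'+CM\tau\,e^{-w/(2\lambda_1)}\cosh\Big(\frac{y-y_1}{\lambda_1}\Big)e^{C(t-t_0)/\tau}
\]
is a supersolution for $\pm d$ and dominates $|d|$ on the parabolic boundary. For $|y-y_1|\le w/4$ its last term is $O(M^3\tau)$. Thus $|d|\ls\Delta$ there. Since $\hat B_y^2=\hat A_y^2+O(M^3)$, the identity holds with $\varrho=\varrho_0+O(M^3)$.
\end{proof}

If only \eqref{crude} is used, then $\Delta\ls M^2\tau$, which is as large as the nonlinear term itself. The next lemma supplies the necessary gain. It uses Lemma \ref{L:strip} on many parallel strips, for which $\Delta$ is small on average.

\begin{Lem}\label{L:gain}
Let $\ell\ge M^{-1}$, $L=M^{-1/9}\ell$ and $Q=\{|x-x_c|\le\ell,\ |t-t_c|\le\ell\}$. Put $t_1=t_c+2\ell$ and $t_0=t_1-L$. If the rectangle $\{|x-x_c|\le4(1+c)L,\ t_0\le t\le t_1\}$ is good, then
\[
\iint_QD\ls M^{19/9}\ell.
\]
\end{Lem}

\begin{proof}
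Translate so that $x_c=t_c=0$ and $\Phi(0,0)=0$. Let $\chi\ge0$ be a smooth cutoff at scale $\ell$, equal to $1$ on $Q$ and supported in its double. By \eqref{entropy},
\[
\iint D\chi=\frac14\iint\big[a^2(\chi_t-c\chi_x)+b^2(\chi_t+c\chi_x)\big]+O(M^{11/4}\ell).
\]
By symmetry it suffices to bound the term containing $a^2$. Let $\tilde\chi(y,t)=\chi(y-ct,t)$. Near the support of $\chi$ we have $y=x+ct+O(M\ell)$, so
\[
\iint a^2\LL\chi\,dx\,dt=\iint\hat A_y^2\,\tilde\chi_t\,dy\,dt+O(M^3\ell).
\]
Let $h$ solve \eqref{HJ}, with data equal to $\hat A(\cdot,t_0)$ for $|y|\le L$ and constant on each side of that interval.

Put $w=M^{1/3}L=M^{2/9}\ell$, and note that $w^2\ge\ell$. Take a smooth partition of unity $\theta_j(y)$ at scale $w$, with $\theta_j$ supported in $|y-jw/4|\le w/4$. Only $O(\ell/w)$ of these functions meet the support of $\tilde\chi$. For each of them apply Lemma \ref{L:strip} with $\tau=L$ and $y_1=jw/4$, obtaining a strip $\Sigma_j$ and a number $\Delta_j$.

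The test function $\theta_j\tilde\chi_t$ is $O(\ell^{-1})$. Its derivatives $\p_t$ and $\p_y^2$ are $O(\ell^{-2})$, and its support has area $O(\ell w)$. Integrating by parts,
\[
\Big|\iint(\hat A_y^2-h_y^2)\,\theta_j\tilde\chi_t\Big|\ls\frac w\ell\,\Delta_j.
\]
The strips $\Sigma_j$ have bounded overlap, so \eqref{crude} at scale $L$ gives $\sum_j\iint_{\Sigma_j}D\ls M^2L$. Therefore
\[
\Big|\iint(\hat A_y^2-h_y^2)\tilde\chi_t\Big|\ls M^{7/3}L+\frac w\ell M^2L\ls M^{19/9}\ell.
\]

It remains to treat $h$. It satisfies $(h_y^2)_t+\frac{4k}3(h_y^3)_y=\beta(h_y^2)_{yy}-2\beta h_{yy}^2$, and $t-t_0\ge L/2$ on the support of $\tilde\chi$. Using \eqref{ole}, and integrating the term linear in $h_{yy}$ by parts,
\[
\Big|\iint h_y^2\tilde\chi_t\Big|\ls\iint h_{yy}^2\tilde\chi+M^3\ell+M^2\ls M^2\Big(\frac{\ell^2}L+M\ell\Big)+M^2\ls M^{19/9}\ell.\qedhere
\]
\end{proof}

For an interval $I$, let $\langle I\rangle_t:=\big|\,|I|^{-1}\int_I\hat A_y(y,t)\,dy\big|$.

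\begin{Lem}\label{L:step}
In the notation of Lemma \ref{L:strip}, suppose that $\tau\ge M^{-3/2}$ and that the wider strip $\{t_0\le t\le t_1,\ |x-\gamma(t)|\le M^{1/5}\tau\}$ is good. Let $I$ be the interval of length $M^{19/18}\tau$ centered at $y_1$. For each $0<\lambda\le w/4$ there is an interval $I'\subset[y_1-w/2,y_1+w/2]$ of length $\lambda$ such that
\[
\langle I\rangle_{t_1}\le\langle I'\rangle_{t_0}+C\lambda\min\Big\{\frac1\tau,\frac M{\sqrt\tau}\Big\}+CM^{19/18}.
\]
\end{Lem}

\begin{proof}
Cover $\Sigma$ by $O(\tau/w)$ squares of size $w$. Lemma \ref{L:gain} applies to all of them except $O(M^{-1/9})$ squares near the two ends, because $M^{-1/9}w=M^{2/9}\tau\ll M^{1/5}\tau$. On the exceptional ones use \eqref{crude}. This gives
\[
\Delta\ls M^{7/3}\tau+M^{19/9}\tau+M^{20/9}\tau\ls M^{19/9}\tau.
\]

Define $h(\cdot,t_0)$ by extending $\hat A_y(\cdot,t_0)$ beyond each end of $[y_1-w/2,y_1+w/2]$ with period $\lambda$. Let $I'$ maximize $\langle I'\rangle_{t_0}$ among the subintervals of length $\lambda$. Then every average of $h_y$ over an interval of length $\lambda$ is at most $\langle I'\rangle_{t_0}$ in modulus, at time $t_0$ and hence at time $t_1$.

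Compare $h_y(y,t_1)$ with its averages over $[y-\lambda,y]$ and $[y,y+\lambda]$. The one-sided bound in \eqref{ole} gives
\[
|h_y(\cdot,t_1)|\le\langle I'\rangle_{t_0}+C\lambda\min\{\tau^{-1},M\tau^{-1/2}\}.
\]
Finally, by Lemma \ref{L:strip}, the averages of $\hat A_y$ and $h_y$ over $I$ at time $t_1$ differ by $O(\Delta/|I|)=O(M^{19/18})$. The function $G(t)$ cancels in this difference.
\end{proof}

We can now prove Proposition \ref{P:outer}. Write $\tau=\tau_0+\dots+\tau_n$, with $\tau_j=2^j\tau_0$ and $M^{-3/2}\le\tau_0\le3M^{-3/2}$. Then $n+1\ls\log\tau$ and $\tau_n\ge\tau/2$. Let $I_0$ be the interval of length $M^{19/18}\tau_0$ centered at $y(x_1,t_1)$. Since $|\hat A_{yy}|\ls M^{7/4}$,
\[
|a(x_1,t_1)|\le\langle I_0\rangle_{t_1}+CM^{19/18}.
\]

For $j=0,\dots,n-1$, apply Lemma \ref{L:step} to $I_j$ with duration $\tau_j$ and $\lambda=M^{19/18}\tau_{j+1}$, and call the resulting interval $I_{j+1}$. Each step costs $CM^{19/18}$. Then apply the lemma to $I_n$, with duration $\tau_n$ and the prescribed $\lambda$.

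The axis of the $j$-th strip lies within $O(M^{1/3}\tau_j)$ of the axis of the cone, and $\tau_j\le t_1-t+\tau_0$ on this strip. So all the wider strips lie in $\mathcal C_+$ when $M$ is small. The final average in $y$ differs by $O(M^2)$ from an average of $a$ over an $x$-interval of length $\lambda$. This completes the proof. \qed

\subsection{Proof of Lemma \ref{L:liou}}

Write $\nu=\nu(V)$ and $c(\xi)=\sqrt{-p'(V)}$. Let $\zeta=\psi-\p_\xi(\nu\phi)$ be the perturbation of the effective velocity, whose profile is $\bar n=U-\sigma(V)'$. Define
\[
P=s\phi+\psi,\qquad Q=s\zeta+c^2\phi,\qquad\text{so that}\qquad F[z]=(P,\ Q+\nu P_\xi).
\]
By \eqref{lin}, $\p_t(\phi,\zeta)=\p_\xi(P,Q)+\mathsf y\,(V',\bar n')$. The linear map $(\phi,\zeta)\mapsto(P,Q)$ annihilates $(V',\bar n')$, by \eqref{ode}. Hence $\mathsf y$ drops out, and $(P,Q)$ solves the linearized anti-derivative system
\begin{equation}\label{anti}
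P_t=sP_\xi+Q_\xi+(\nu P_\xi)_\xi,\qquad Q_t=sQ_\xi+c^2P_\xi.
\end{equation}

On side $*$ let $\rho_\pm=Q+\beta_*P_\xi\pm c(\xi)P$. A direct computation gives
\[
\rho_\pm=(s\pm c_*)\Lambda^*_\pm z+\beta_*\p_\xi\Lambda^*_\pm z+\beta_*^2\p_\xi^2\phi+O(e^{-\kappa|\xi|}).
\]
By \eqref{inc}, the three incoming $\rho_\pm$ converge to $(s\pm c_*)\mathsf a_\Lambda$ at the rate $\jb\xi^{-1}$.

For any $F_l\in\R^2$ and $\varsigma\in\R$, the pair $F_l+\varsigma(V-v_l,\bar n-u_l)$ is a stationary solution of \eqref{anti}. For it,
\[
(P,Q+\nu P_\xi)=F_l(1-g)+F_rg,\qquad F_r=F_l+\varsigma(S_r-S_l).
\]
This is the ansatz of \cite{HY} with frozen outer states. The two incoming limits on the right determine $F_r$. The one on the left then determines $\varsigma$, because $(u_r-u_l)-c_l(v_r-v_l)\ne0$.

Subtract this stationary solution, keeping the notation $(P,Q)$. Let $\rho^2=\rho_-^2$ for $\xi<0$ and $\rho^2=\rho_+^2+\rho_-^2$ for $\xi>0$. Now $\rho^2\le C\jb\xi^{-2}$, and we must show that $(P,Q)=0$.

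Put $b_\pm=Q/c\pm P$ and $\mathsf e=\frac14(b_+^2+b_-^2)$. Multiplying \eqref{anti} by $P$ and $Q/c^2$, as in \cite{HH,HY}, we get
\[
\mathsf e_t+\mathcal D=\p_\xi\Big(\frac{(s+c)b_+^2+(s-c)b_-^2}4+\nu PP_\xi\Big),\qquad\mathcal D:=\nu P_\xi^2+\frac{s\,p''(V)V'}{2c^4}Q^2.
\]
Integrate against $e^{-\vartheta|\xi|}$, and let $E_\vartheta=\int e^{-\vartheta|\xi|}\mathsf e\,d\xi$. On $\xi<0$ the flux of the outgoing component $b_+$ has a favorable sign. The incoming components satisfy $|b_\pm|\ls|\rho|+|P_\xi|$. So, for small $\vartheta>0$,
\begin{equation}\label{weighted}
E_\vartheta'+\frac{s\vartheta}2E_\vartheta+\frac12\int e^{-\vartheta|\xi|}\mathcal D\,d\xi\le C\vartheta\norm{\rho(t)}_{L^2}^2.
\end{equation}
Since $E_\vartheta$ is bounded on $(-\infty,0]$, we can integrate \eqref{weighted} from $-\infty$ and then let $\vartheta\to0$:
\begin{equation}\label{E0}
E_0(t)\le C\sup_{t'\le t}\norm{\rho(t')}_{L^2}^2\le C.
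\end{equation}
Thus the remainder is square integrable. Letting $\vartheta\to0$ in \eqref{weighted} on bounded time intervals shows that $E_0$ is nonincreasing and that $\int_{-\infty}^0\int_\R\mathcal D<\infty$.

As $Q$ and $P_\xi$ are uniformly continuous, they tend to $0$ locally uniformly as $t\to-\infty$. So does $P$, because it is bounded in $L^2(\R)$. By dominated convergence, $\norm{\rho(t)}_{L^2}\to0$ as $t\to-\infty$. Then \eqref{E0} gives $E_0(-\infty)=0$, and so $E_0\equiv0$. This proves the first assertion.

If all $\mathsf a_\Lambda$ vanish, the original $P$ and $Q$ vanish. Then $\psi=-s\phi$ and $s\,\p_\xi(\nu\phi)=(c^2-s^2)\phi$. With $\phi(0,t)=0$, this forces $z\equiv0$. \qed

\appendix
\section{Proof of Lemmas \ref{L:green} and \ref{L:damp}}

\begin{proof}[Proof of Lemma \ref{L:green}]
For small frequencies $\varkappa$, the symbol of $\A$ has the eigenvalues
\[
\lambda_\pm=\pm ic\varkappa\sqrt{1-\beta^2\varkappa^2/c^2}-\beta\varkappa^2.
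\]
The corresponding left eigenvectors are $l_\pm(\phi,\psi)=\psi+\big(\pm c\sqrt{1-\beta^2\varkappa^2/c^2}-i\beta\varkappa\big)\phi$. They differ from the symbols of $\Lambda_\pm$ by $O(\varkappa^2)$. The dual basis $r_\pm$ therefore satisfies $\Lambda_\mp r_\pm=O(\varkappa^2)$.

With a smooth low-frequency cutoff $\chi$, let $\Gamma_\pm$ have the symbol $\chi e^{t\lambda_\pm}r_\pm$, and let $\Gamma_0$ have the symbol $\sum_\pm\chi e^{t\lambda_\pm}r_\pm(l_\pm-\Lambda_\pm)$. The factor $e^{t(\lambda_\pm\mp ic\varkappa)}$ has a Gaussian bound, and each $\varkappa$-derivative of it costs at most $C\sqrt{1+t}$. Integrating by parts $n$ times gives the kernel bounds.

On the support of $1-\chi$ the eigenvalues have real part at most $-2\kappa$. For large $|\varkappa|$ they are $-c^2/(2\beta)+O(\varkappa^{-2})$ and $-2\beta\varkappa^2+O(1)$, and the projections are smooth in $1/\varkappa$. Hence the symbol of $\mathcal R(t)$ and each of its derivatives is $O(e^{-\kappa t})$. After division by $1+\varkappa^2$ its kernel is $O(e^{-\kappa t}\jb x^{-n-2})$, which gives the last bound.
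\end{proof}

\begin{proof}[Proof of Lemma \ref{L:damp}]
The first inequality follows from Sobolev's inequality and \eqref{Yp}. For the second, work in the variables $(\xi,t)$. Put $\zeta=\psi-\p_\xi(\sigma(v)-\sigma(V))$, $\bar n=U-\sigma(V)'$ and $r(v)=-p'(v)/\nu(v)>0$. Then
\begin{align*}
\psi_t-X'\psi_\xi-(\nu(v)\psi_\xi)_\xi&=\p_\xi\big[(\nu(v)-\nu(V))U'-p(v)+p(V)\big]+Y'U',\\
\zeta_t-X'\zeta_\xi+r(v)\zeta&=r(v)\psi+(r(v)-r(V))\sigma(V)'+Y'\bar n'.
\end{align*}
Let $\norm\cdot_j$ be the $H^j$ norm with the weight $1/\cosh(\vartheta(\xi-\xi_0))$, where $\vartheta$ is small and fixed. The supremum of $\norm Z_{12}$ over $\xi_0$ is equivalent to $\mathcal N$. Since $\mathcal N\le\delta_0$, one factor in each product can be estimated in $L^\infty$. In particular $\norm{\p^{12}\phi}_0\ls\norm{\p^{11}\zeta}_0+\norm Z_{11}$, and differentiating the two equations gives
\begin{align*}
\frac d{dt}\norm{\p^{12}\psi}_0^2+\kappa\norm{\p^{13}\psi}_0^2&\ls\norm{\p^{12}\psi}_0^2+\norm{\p^{11}\zeta}_0^2+\norm Z_{11}^2+|Y'|^2,\\
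\frac d{dt}\norm{\p^{11}\zeta}_0^2+\kappa\norm{\p^{11}\zeta}_0^2&\ls\norm Z_{11}^2+|Y'|^2.
\end{align*}
For every $\iota>0$, interpolation gives
\[
\norm{\p^{12}\psi}_0\le\iota\norm{\p^{13}\psi}_0+C_\iota m,\qquad\norm Z_{11}+|Y'|\le\iota\mathcal N+C_\iota m.
\]
So, for a large constant $C_2$, the quantity $E=\norm{\p^{12}\psi}_0^2+C_2\norm{\p^{11}\zeta}_0^2$ satisfies
\[
E'+\kappa E\le C\iota^2\mathcal N^2+C_\iota m^2,\qquad \mathcal N^2\ls\sup_{\xi_0}E+m^2.
\]
Now $m(t')\le(1+t-t')^\alpha m(t)$ for $t'\le t$, and $\mathcal N(0)\ls m(0)$. Gronwall's inequality therefore yields
\[
\sup_{[0,T']}(\mathcal N/m)^2\le C\iota^2\sup_{[0,T']}(\mathcal N/m)^2+C_\iota,
\]
and a small $\iota$ finishes the proof.
\end{proof}

\end{document}
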